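# The splitting radius of a cover of degree $p$

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $K$ be a complete, algebraically closed non-archimedean field of residue characteristic $p>0$, and let $\varphi\colon Y\to\mathbb P^1_K$ be a separable cover of degree $p$, Galois or not. In [Oss24], Ossen reduces the search for a semistable model of $Y$ to the computation of a function $\lambda$ on the Berkovich line. His main theorem ([Oss24, Theorem 3.33], with its tail case, Theorem 3.30) expresses the value of $\lambda$ at a closed point through the coefficients of a suitable equation for $Y$. The purpose of this note is to give a short proof of this theorem in its full generality. The proof also produces a simpler formula.

**Previous work.** For cyclic covers of degree $p$, the use of suitably adjusted equations originates with Coleman [Col87] and was developed by Lehr and Matignon [LM06], among others. Ossen's proof for arbitrary covers has two stages.

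The first stage identifies $\lambda(x_0)$ with the radius at which $\varphi$ splits around $x_0$. It uses the genus formula, the skeleton criterion and the radiality theorem of Cohen, Temkin and Trushin [CTT16, Theorems 6.2.7, 6.3.4, 7.1.4], and through them the Semistable Reduction Theorem.

The second stage follows a Newton polygon as the radius varies. It treats the tail case first, and then obtains the general case from a concavity statement and an estimate at every kink of a piecewise affine function.

The sequel [Oss25] is devoted to plane quartics. It announces a separate account of the general theory, which we have not seen, so our comparisons refer to [Oss24].

**The approach.** We work at one radius at a time. The first stage is replaced by the observation that Taylor expansion preserves integrality in an unramified extension. This is an algebraic form of Dwork's transfer principle, which Dwork and Robba [DR79] applied to algebraic functions. The link between radii of convergence and ramification is studied in much greater generality in [BP17] and [BB19].

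The second stage is replaced by a single inequality. If the cover splits over a disk, then the roots of the equation are nowhere on that disk larger than the largest root at its center. This inequality is part of a cycle of five implications, and Ossen's formula is another member of the same cycle.

Three ideas are taken from [Oss24]: the differences of the roots are units, the zeros of the constant coefficient should be counted, and Hensel's Lemma restricts the reduced equation (Lemmas 3.25, 3.24 and 3.20 there). No result of [Oss24] or [CTT16] enters our proofs.

**Outline and results.** Section 1 recalls the definition of $\lambda$ and proves the transfer lemma. Section 2 contains the main result, Theorem 2.4. It comprises both of Ossen's formulas, and it shows that the innermost minimum in the general one can be dropped. These two sections need only textbook valuation theory and commutative algebra.

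Section 3 contains two complements, on which the main theorem does not depend. We prove the statement left open in [Oss24, Remark 4.4(b)]. We also give a direct proof of [Oss24, Theorem 2.34], which leads from $\lambda$ to a skeleton of $Y$.

## Notations and conventions

**The ground field.** The valuation $v$ of $K$ is non-trivial and real-valued, with valuation ring $\mathcal O_K$, maximal ideal $\mathfrak m_K$ and residue field $\kappa$. The characteristic of $K$ is $0$ or $p$. We call a real number $r$ *rational* if it lies in the divisible group $v(K^\times)$, and we then write $\pi^r$ for an element of valuation $r$.

**The cover.** The curve $Y$ is smooth, projective and connected, with function field $F_Y$, and $X=\mathbb P^1_K$. We fix a non-empty open subscheme $U\subsetneq\mathbb A^1_K$ over which $\varphi$ is étale, and put
$$A=\mathcal O_X(U),\qquad B=\mathcal O_Y(\varphi^{-1}(U)).$$
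The tree in $X^{\rm an}$ spanned by $X\setminus U$ is denoted $\Gamma_0$.

**Disks.** We fix a closed point $x_0\in U$ and put $t=x-x_0$. The open disk $\{v(t)>r\}$ is denoted $\mathsf D(r)$. Its boundary point $\xi_r$ corresponds to the Gauss valuation $v_r$, and $\mathcal H(\xi_r)$ is the completion of $K(t)$ at $v_r$. We set $\xi_\infty=x_0$. The smallest $r$ with $\mathsf D(r)\subset U^{\rm an}$ is denoted $\mu=\mu(x_0)$. It is rational.

**Power series.** Let $f=\sum a_kt^k\neq0$ converge on a disk strictly larger than $\mathsf D(r)$. Then
$$v_r(f)=\min_k\,(v(a_k)+kr).$$
The least index attaining the minimum is denoted $\operatorname{ord}_r(f)$. It is additive on products, and by Weierstrass preparation it is the number of zeros of $f$ in $\mathsf D(r)$. The same holds for $f\in A\setminus\{0\}$ and every $r\ge\mu$, because the denominator of $f$ is a product of factors $1-t/a$ with $v(a)\le\mu$. In both cases
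$$v_r(f)\le v(f(x_0)),\quad\text{with equality if $f$ has no zero in }\mathsf D(r).\tag{1}$$

**Extensions of valuations.** We use the following facts ([Neu99, Chapter II, §§4, 6, 8], [EP05, §3.3]).

- The local degrees of the extensions $w$ of $v_r$ to $F_Y$ add up to $p$. For $f\in F_Y^\times$, the numbers $-w(f)$ are the slopes of the Newton polygon of the characteristic polynomial of $f$.
- (Hensel) A monic irreducible polynomial with integral coefficients over a complete field reduces to a power of an irreducible polynomial.
- (Ostrowski) The degree of a finite extension of a complete field of residue characteristic $p$ is the product of the ramification index, the residue degree and a power of $p$.

Let $r$ be rational. We call $v_r$ *unramified* if for every $w$ the residue extension is separable of degree equal to the local degree. The value group of $v_r$ is divisible, so the first and third facts give:
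$$\text{if $v_r$ has more than one extension to $F_Y$, then it is unramified.}\tag{2}$$

## 1. Splitting over a disk

No equation for $Y$ is needed in this section.

### 1.1 The function $\lambda$

A point $\xi\in X^{\rm an}$ is a *topological branch point* if some $\eta$ above it has local degree $[\mathcal H(\eta):\mathcal H(\xi)]>1$. For $r$ rational and $\eta$ above $\xi_r$, the *different* $\delta(\xi_r)$ is $\frac p{p-1}$ times the valuation of the annihilator of $\Omega_{\mathcal H(\eta)^\circ/\mathcal H(\xi_r)^\circ}$, where ${}^\circ$ denotes valuation rings. It vanishes if $v_r$ is unramified, and otherwise $\eta$ is unique by (2).

Ossen's function $\lambda$ is piecewise affine. It equals $\delta+r_{\Gamma_0}+\mu$ on $\Gamma_0$ and at topological branch points, and it is locally constant elsewhere [Oss24, 2.27]. Here $r_{\Gamma_0}$ is the distance to $\Gamma_0$, which equals $r-\mu$ at $\xi_r$. On the path $\{\xi_r\mid\mu\le r\le\infty\}$ the definition therefore reads as follows.

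- **(L1)** If $r=\mu$ or $\xi_r$ is a topological branch point, then $\lambda(\xi_r)=\delta(\xi_r)+r$.
- **(L2)** The function $r\mapsto\lambda(\xi_r)$ is continuous, and it is locally constant on the set of all other $r$.

These defining properties are all that we use about $\lambda$.

### 1.2 The transfer lemma

**Definition 1.1.** Let $r\ge\mu$. The cover *splits* over $\mathsf D(r)$ if for each of the $p$ points $P$ above $x_0$ there is an $A$-algebra homomorphism $\iota_P\colon B\to\mathcal O(\mathsf D(r))$ with $\iota_P(f)(x_0)=f(P)$.

The $\iota_P$ define $p$ distinct sections of a finite étale cover of degree $p$. Splitting thus means that $\varphi^{-1}(\mathsf D(r))$ is a disjoint union of $p$ copies of $\mathsf D(r)$.

**Lemma 1.2.** *Let $r\ge\mu$ be rational. If $v_r$ is unramified, then $\varphi$ splits over $\mathsf D(r)$.*

*Proof.* Rescale $t$ so that $r=0$. The valuation ring $R\subset K(t)$ of $v_0$ is a localization of $\mathcal O_K[t]$. Let $S$ be its integral closure in $F_Y$.

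The product of the residue fields of the extensions of $v_0$ is a separable algebra of degree $p$ over an infinite field, so it has a generator. Lift it to $z\in S$ by weak approximation. The characteristic polynomial of $z$ has separable reduction, so $S=R[z]$ and $S$ is étale over $R$. Thus $S$ is formally étale over $\mathcal O_K[t]$, just as $B$ and $F_Y$ are formally étale over $K[t]$.

Consequently, for each $C\in\{S,B,F_Y\}$ there is a unique homomorphism
$$C\to C[[h]],\qquad f\mapsto f+f_1h+f_2h^2+\cdots,$$
which fixes constants and sends $t$ to $t+h$. The rings $S$ and $B$ have fraction field $F_Y$, so by uniqueness the three maps are compatible. Hence $f\in B\cap S$ implies $f_n\in B\cap S$ for all $n$.

The characteristic polynomial of an element of $B\cap S$ has coefficients in $A\cap R$, and by (1) their values at $x_0$ lie in $\mathcal O_K$. So for $f\in B\cap S$ and $P$ above $x_0$, the series
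$$\iota_P(f)=f(P)+f_1(P)t+f_2(P)t^2+\cdots$$
lies in $\mathcal O_K[[t]]$. Every $f\in B$ has a non-zero constant multiple in $S$, so $\iota_P(f)$ converges on $\mathsf D(0)$ for all $f\in B$. Finally, $\iota_P$ is a $K$-algebra homomorphism with $\iota_P(t)=t$, and is therefore $A$-linear. ∎

## 2. A formula for $\lambda$

Throughout this section $B=A[y]$, that is, $(U,y)$ is an étale affine chart in the sense of [Oss24, Definition 3.1].

### 2.1 Setup

We write the minimal polynomial of $y$ as
$$G(T)=T^p+g_{p-1}T^{p-1}+\dots+g_0,\qquad g_i=\sum_{l\ge0}a_{i,l}t^l\in A.$$
Its discriminant $\Delta$ is a unit of $A$. We impose the same hypothesis as [Oss24, Assumption 3.23].

**Assumption 2.1.** *There is an integer $m\ge1$ such that $t^m$ divides $g_0$ and $\operatorname{ord}_\mu(g_0)<mp$.*

Since $\operatorname{ord}_r$ counts zeros, it follows that
$$m\le\operatorname{ord}_r(g_0)<mp\qquad\text{for all }r\ge\mu.\tag{3}$$
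The polynomial $G|_{t=0}$ has simple roots, and one of them is $0$. Hence $a_{1,0}\ne0$, and
$$s=\min_{0<i<p}\frac{v(a_{i,0})}{p-i}$$
is finite. It is the least valuation of a root of $G|_{t=0}$. We define
$$\tilde\lambda=\max_{m\le k<mp}\ \min_{0<i<p}\ \min_{0\le pl<(p-i)k}\frac{p\,v(a_{i,l})-(p-i)\,v(a_{0,k})}{(p-i)k-pl},\qquad
\lambda_0=\max_{m\le k<mp}\frac{ps-v(a_{0,k})}{k},$$
where indices belonging to vanishing coefficients are omitted. Both numbers are rational. The first is Ossen's. The second is obtained from it by keeping only the terms with $l=0$, so
$$\tilde\lambda\le\lambda_0.\tag{4}$$

We will rescale $y$ several times. Replacing $y$ by $\pi^{-\sigma}y$ lowers each of the numbers $v_r(g_i)/(p-i)$ and $v(a_{i,0})/(p-i)$ by $\sigma$.

### 2.2 Five equivalent conditions

**Lemma 2.2.** *Let $r$ be rational. Suppose that $v_r(g_i)\ge0$ for all $i$, with equality for some $0<i<p$. Then $v_r$ is unramified. If $v_r$ has only one extension to $F_Y$, then the reduction $\overline G$ is irreducible and separable.*

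*Proof.* By (2) we may assume that there is only one extension. Then $G$ is irreducible over $\mathcal H(\xi_r)$, so $\overline G$ is a power of an irreducible polynomial, with exponent $1$ or $p$. The hypothesis says that $\overline G{}'\neq0$. Hence $\overline G$ is irreducible and separable, and the residue extension is separable of degree $p$. ∎

**Proposition 2.3.** *For rational $r\ge\mu$, the following are equivalent.*

- (a) *$\varphi$ splits over $\mathsf D(r)$.*
- (b) *$v_r(g_i)\ge(p-i)s$ for $0\le i<p$.*
- (c) *$r\ge\lambda_0$.*
- (d) *$r\ge\tilde\lambda$.*
- (e) *$v_r$ is unramified.*

*Proof.* (a)⇒(b). The images of $y$ under the $\iota_P$ give a factorization $G=\prod_{j=1}^p(T-y_j)$ over $\mathcal O(\mathsf D(r))$. Exactly one root, say $y_1$, vanishes at $x_0$. As $g_0=\pm y_1\cdots y_p$, it is divisible by $t^m$.

Let $r'>r$. For $j\neq1$, the difference $y_j-y_1$ divides $\Delta$ and so has no zeros. By (1),
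$$v_{r'}(y_j-y_1)=v(y_j(x_0))\ge s.$$
Suppose that $v_{r'}(y_1)<s$. Then adding $y_j-y_1$ to $y_1$ does not change which monomials are dominant, so $\operatorname{ord}_{r'}(y_j)=\operatorname{ord}_{r'}(y_1)\ge m$ for all $j$. This gives $\operatorname{ord}_{r'}(g_0)\ge mp$, contrary to (3).

Hence $v_{r'}(y_j)\ge s$ for all $j$, and so $v_{r'}(g_i)\ge(p-i)s$. Now let $r'$ tend to $r$.

(b)⇒(c). The case $i=0$ says that $v(a_{0,k})+kr\ge ps$ for all $k$.

(c)⇒(d). This is (4).

(d)⇒(e). Put $k=\operatorname{ord}_r(g_0)$. By (3), this index occurs in the maximum defining $\tilde\lambda$. So for some pair $(i,l)$ the corresponding fraction is at most $r$. Its denominator is positive, and rearranging gives the second inequality in
$$\frac{v_r(g_i)}{p-i}\le\frac{v(a_{i,l})+lr}{p-i}\le\frac{v(a_{0,k})+kr}{p}=\frac{v_r(g_0)}p.$$
Thus $\min_{0\le j<p}v_r(g_j)/(p-j)$ is attained at some $j>0$. Rescale $y$ so that this minimum is $0$, and apply Lemma 2.2.

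(e)⇒(a). This is Lemma 1.2. ∎

### 2.3 The main theorem

The first equality in (a) below is [Oss24, Theorem 3.33], and (b) is [Oss24, Theorem 3.30].

**Theorem 2.4.** *Suppose that Assumption 2.1 holds.*

(a) *We have* $\lambda(x_0)=\max\{\mu,\tilde\lambda\}=\max\{\mu,\lambda_0\}$.

(b) *If $\lambda(x_0)>\mu$, then*
$$\lambda(x_0)=\max_{m\le k<mp}\frac{p\,v(a_{1,0})-(p-1)\,v(a_{0,k})}{(p-1)k}.$$

*Proof.* (a) Both maxima equal the least radius $\rho\ge\mu$ at which the conditions of Proposition 2.3 hold.

We claim that if $\rho>\mu$, then $v_\rho$ has only one extension to $F_Y$. For rational $r\in[\mu,\rho)$ condition (e) fails, so $v_r$ has only one extension by (2). The characteristic polynomial $\sum c_iT^i$ of any $f\in F_Y^\times$ therefore has a straight Newton polygon at $v_r$, that is,
$$p\,v_r(c_i)\ge(p-i)\,v_r(c_0)\qquad\text{for all }i.$$
By continuity these inequalities hold for $r=\rho$. So all extensions of $v_\rho$ agree on $f$, which proves the claim.

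Thus either $\rho=\mu$ or $\xi_\rho$ is a topological branch point. Since $v_\rho$ is unramified, (L1) gives $\lambda(\xi_\rho)=\rho$. Since $\varphi$ splits over $\mathsf D(\rho)$, no $\xi_r$ with $\rho<r\le\infty$ is a topological branch point. By (L2) we get $\lambda(x_0)=\lambda(\xi_\rho)=\rho$.

(b) Here $\lambda(x_0)=\lambda_0$, so it suffices to show that $v(a_{1,0})=(p-1)s$. Rescale $y$ so that $s=0$. Condition (b) of Proposition 2.3 gives $v_\rho(g_i)\ge0$ for all $i$. By (1), equality holds for any index $i$ attaining the minimum that defines $s$.

By the claim and Lemma 2.2, the reduction $\overline G$ at $v_\rho$ is irreducible and separable. Hence $v(\Delta(x_0))=v_\rho(\Delta)=0$, again by (1). So the root $0$ of $G|_{t=0}\in\mathcal O_K[T]$ remains simple modulo $\mathfrak m_K$, which means that $v(a_{1,0})=0$. ∎

**Remark 2.5.** (a) The proof shows that $\mathsf D(\lambda(x_0))$ is the largest open disk around $x_0$ in $U^{\rm an}$ over which $\varphi$ splits. This recovers [Oss24, Proposition 2.32 and Corollary 2.33].

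(b) Assumption 2.1 can always be arranged by the construction of [Oss24, Section 3.5]. Multiply $y$ by a unit of $A$ so that the $g_i$ are polynomials, and choose $m$ with $(p-i)m>\deg g_i-i$ for all $i$. Let $q$ be the Taylor polynomial of degree less than $m$ of $y$ at a point above $x_0$. The minimal polynomial of $y-q$ has constant coefficient $G(q)$, which is divisible by $t^m$ and has degree less than $mp$.

**Example 2.6.** Take the curve
$$y^3+y^2+(3x^3+x^2+3)y+x^4-3x^2=0$$
over $\mathbb C_3$ from [Oss24, Example 3.34], with $x_0=0$, $m=2$ and $\mu=1/3$. We find $s=\min\{1/2,0\}=0$ and $\lambda_0=\max\{-1/2,0\}=0$, so $\lambda(x_0)=1/3$. The expression in Theorem 2.4(b) equals $3/8$, so the hypothesis of that part is needed.

## 3. Tails and skeletons

The two parts of this section are independent of each other.

### 3.1 Tails

The following statement is proposed in [Oss24, Remark 4.4(b)]. It is proved there for $p=3$ under bounds on the degrees of the coefficients.

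**Lemma 3.1.** *Let $k$ be algebraically closed of characteristic $p$. Let $f\in k[x][T]$ be monic and irreducible of degree $p$ in $T$, with discriminant in $k^\times$. Then $f=T^p+aT+f_0(x)$ with $a\in k^\times$.*

*Proof.* The curve $f=0$ is a connected étale cover of $\mathbb A^1_k$ of degree $p$. If it were tame above $\infty$, the Riemann–Hurwitz formula would give $2g-2\le-p-1$, which is impossible. So it is totally ramified there. It therefore has a single point at infinity, and all its units are constant. In particular, the unit $\partial f/\partial T$ is congruent modulo $f$ to some $a\in k^\times$. Since its degree in $T$ is less than $p$, it equals $a$. ∎

**Corollary 3.2.** *In the situation of Theorem 2.4(b), the residue extension at $\xi_{\lambda(x_0)}$ is an Artin–Schreier extension.*

*Proof.* Rescale so that $s=0$ and $\lambda(x_0)=0>\mu$. The $g_i$ and $\Delta^{-1}$ converge on the closed unit disk, and $v_0(\Delta)=0$. Hence $\overline G$ lies in $\kappa[\bar t][T]$ and has discriminant in $\kappa^\times$. We saw that $\overline G$ is irreducible, so it defines the residue extension and Lemma 3.1 applies. ∎

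### 3.2 Skeletons

We no longer assume that $B$ is generated by one element. A *skeleton* of a curve is a finite graph in its analytification, with vertices of Types I and II, such that all points of positive genus are vertices and the complement is a disjoint union of open disks.

We need one more classical fact, the stability theorem of Grauert and Remmert ([BGR84, §5.3.2]; see also [Tem10, Theorem 6.3.1(iii)]). For rational $r$, it says that the degree of a finite extension of $\mathcal H(\xi_r)$ equals its residue degree.

The following theorem is [Oss24, Theorem 2.34], where it is deduced from [CTT16, Theorem 6.3.4]. We instead compute the slope of a discriminant, in the manner of Lütkebohmert [Lüt93] and Ramero [Ram05].

**Theorem 3.3.** *Let $\Gamma\supseteq\Gamma_0$ be a skeleton of $X$ outside of which $\lambda$ is locally constant. Then $Y^{\rm an}\setminus\varphi^{-1}(\Gamma)$ is a disjoint union of open disks. In particular, the graph $\varphi^{-1}(\Gamma)$ is a skeleton of $Y$ if its points of positive genus are vertices.*

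*Proof.* Let $\mathsf D$ be a component of $X^{\rm an}\setminus\Gamma$. Choose $x_0\in\mathsf D$ and rescale $t$ so that $\mathsf D=\mathsf D(0)$. If $v_0$ is unramified, then $\varphi^{-1}(\mathsf D)$ consists of $p$ disks by Lemma 1.2.

Otherwise $v_0$ has a unique extension $w$. By stability, the residue extension is inseparable of degree $p$, so the residue field of $w$ is $\kappa(u)$ with $u^p=\bar t$. If $w(f)=0$, then the characteristic polynomial $\chi_f$ reduces to $T^p-\bar f^{\,p}$. We will show that $\varphi^{-1}(\mathsf D)$ is a disk.

For $f\in F_Y^\times$, let $n(f)$ be the $u$-adic order of the residue of $\pi^{-w(f)}f$. The homomorphism $n$ maps $F_Y^\times$ onto $\mathbb Z$ and $K(t)^\times$ onto $p\mathbb Z$. For $f\in B\setminus\{0\}$ we have $n(f)=\operatorname{ord}_0(\operatorname{Nm}f)\ge0$. Every element of $F_Y$ is a $K(t)$-multiple of an element of $B$. So for $0\le i<p$ there is a least $n_i\in n(B\setminus\{0\})$ congruent to $i$ modulo $p$, and $n_i\ge i$. Choose any $e_i\in B$ with $w(e_i)=0$ and $n(e_i)=n_i$, and let $d\in A$ be the discriminant of $e_0,\dots,e_{p-1}$.

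*Step 1: $d$ has no zero in $\mathsf D$.* Suppose that $d$ vanishes at $t=a\in\mathfrak m_K$. Then some combination $f=\sum c_ie_i$, with $c_i\in K$ and $\min v(c_i)=0$, vanishes on the fiber over that point. The fiber is reduced, so $f/(t-a)\in B$. As the $n_i$ are distinct, $n(f)=n_i$ for some $i$. Then $n(f/(t-a))=n_i-p$, contrary to the minimality of $n_i$.

*Step 2: $n_i=i$ for all $i$.* Let $r>0$ be rational and small. At $v_r$, the monomial of degree $n_i$ strictly dominates $\operatorname{Nm}e_i$ and has valuation $n_ir$. The valuations of the middle coefficients of $\chi_{e_i}$ are bounded below by a positive constant independent of $r$. So the characteristic polynomial of $e_i'=\pi^{-n_ir/p}e_i$ is integral at $v_r$ and reduces to
$$T^p-\gamma_i\tau^{n_i},\qquad\gamma_i\in\kappa^\times,$$
where $\tau$ is the residue of $\pi^{-r}t$.

The $n_i$ represent all classes modulo $p$, so the residues of the $e_i'$ are linearly independent over $\kappa(\tau)$. Thus the local degree above $\xi_r$ is $p$, and the $e_i'$ form an integral basis of the local extension.

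The first $p$ powers of $e_1'$, starting with $1$, form another integral basis. The module of differentials therefore has annihilator generated by $\chi_{e_1'}'(e_1')$, whose norm is the discriminant of that basis up to sign. So the discriminant of any integral basis has valuation $(p-1)\delta(\xi_r)$. By Step 1 and (1),
$$(p-1)\,\delta(\xi_r)=v(d(x_0))-\frac{2r}p\sum_i n_i.$$
On the other hand, $\lambda$ is constant on $\mathsf D$, so $\delta(\xi_r)+r$ is independent of $r$ by (L1). Hence $\sum n_i=p(p-1)/2$, which forces $n_i=i$.

*Step 3: the disk.* Put $z=e_1$. Then $\chi_z\in\mathcal O_K[[t]][T]$ reduces to $T^p-\bar t\,\varepsilon$ with $\varepsilon\in\kappa[[\bar t]]^\times$. Hence $z$ has positive valuation everywhere on $\varphi^{-1}(\mathsf D)$. Subtracting its value at a point above $x_0$, we may assume that $\chi_z(0,0)=0$.

By Step 2 we may take $e_i=z^i$ in Step 1. So the discriminant of $\chi_z$ has no zero in $\mathsf D$, and $(t,z)$ identifies $\varphi^{-1}(\mathsf D)$ with the curve $\chi_z=0$ in the open unit bidisk.

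The map $(t,T)\mapsto(\chi_z,T)$ fixes the origin and has unit Jacobian there. It therefore has a formal inverse over $\mathcal O_K$ and is an automorphism of the open bidisk. It carries our curve onto a coordinate axis, which is an open disk. ∎

## Bibliography

[BB19] F. Baldassarri and V. Bojković, *Metric uniformization of morphisms of Berkovich curves via $p$-adic differential equations*, arXiv:1901.07644.

[BGR84] S. Bosch, U. Güntzer and R. Remmert, *Non-Archimedean Analysis*, Springer, 1984.

[BP17] V. Bojković and J. Poineau, *Pushforwards of $p$-adic differential equations*, arXiv:1703.04188.

[Col87] R. Coleman, *Computing stable reductions*, Séminaire de Théorie des Nombres, Paris 1985–86, Birkhäuser, 1987.

[CTT16] A. Cohen, M. Temkin and D. Trushin, *Morphisms of Berkovich curves and the different function*, Adv. Math. 303 (2016); arXiv:1408.2949.

[DR79] B. Dwork and P. Robba, *On natural radii of $p$-adic convergence*, Trans. Amer. Math. Soc. 256 (1979), 199–213.

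[EP05] A. Engler and A. Prestel, *Valued Fields*, Springer, 2005.

[LM06] C. Lehr and M. Matignon, *Wild monodromy and automorphisms of curves*, Duke Math. J. 135 (2006); arXiv:math/0412294.

[Lüt93] W. Lütkebohmert, *Riemann's existence problem for a $p$-adic field*, Invent. Math. 111 (1993).

[Neu99] J. Neukirch, *Algebraic Number Theory*, Springer, 1999.

[Oss24] O. Ossen, *Semistable reduction of covers of degree $p$*, Dissertation, Universität Ulm, 2024; arXiv:2404.16105.

[Oss25] O. Ossen, *Semistable reduction of plane quartics at $p=3$*, arXiv:2504.11179.

[Ram05] L. Ramero, *Local monodromy in non-archimedean analytic geometry*, Publ. Math. IHÉS 102 (2005); arXiv:math/0310418.

[Tem10] M. Temkin, *Stable modification of relative curves*, J. Algebraic Geom. 19 (2010).
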